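# Memory functions of supercooled liquids from averaged dynamics, with optimal error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciarella *et al.* used an evolutionary strategy to construct the memory function of a supercooled liquid, and concluded that two stretched exponentials describe it. They did not establish that a kernel which reproduces the dynamics is close to the true one. We prove that it is, for equilibrium overdamped liquids or mixtures and kernels with a positive relaxation spectrum. An error $\varepsilon$ in the normalized scattering function $\Phi$ causes an error of order at most $\varepsilon/[1-\Phi(t/L)]^2$ in the dimensionless memory function at time $t$, where $L\simeq\ln(1/\varepsilon)$. The bound does not involve the structural relaxation time, and for scalar correlators it is optimal up to a universal factor at every state point. A convex program attains it without an ansatz or training data. We also prove that, in the worst case, a spectrum of logarithmic width $D$ requires of order $D\ln(1/\varepsilon)$ stretched exponentials, which is no fewer than ordinary ones.

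## I. Introduction

A liquid approaching its glass transition slows down by many orders of magnitude while its structure hardly changes. Machine learning can now predict much of this slowdown from particle configurations [1]. Experiments and collective theories, however, deal with averaged quantities such as the structure factor $S(k)$ and the intermediate scattering function $F(k,t)$. At this level the unknown physics is contained in the memory function, which mode-coupling theory (MCT) approximates [2].

Ciarella *et al.* [3] trained a network to predict the self part of $F$ from $S$. They then fitted the memory function with an evolutionary strategy and found two stretched exponentials to be sufficient. Their evidence that the fitted kernel is the physical one was a test on MCT data.

Later, Kerr Winter *et al.* [4] extracted long-lived kernels from noisy data with a network, whose accuracy depends on its training set. Pihlajamaa *et al.* [5] measured the kernel from particle-resolved force correlations. The closest rigorous result is that of Lang and Lu [6]. It covers a broader class of kernels than ours, but it needs derivatives of the correlation function, and it controls the error in an exponentially weighted $L^2$ norm that discounts long times. Related inversions have been studied in rheology [7], and Darrow and Stepaniants [8] give exact inversion formulas and continuity results. We know of no earlier bound that is pointwise, uniform over arbitrarily many decades, and optimal.

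Here we obtain such a bound from the positivity of the relaxation spectrum. (i) We determine, up to a universal factor, how accurately the dynamics fixes the memory function. (ii) We replace the evolutionary search by a convex program that reaches this accuracy. (iii) We determine how the required number of stretched exponentials grows with the precision and the spectral width.

In the next sections we state these results and discuss their scope. The proofs are given in Sec. IV.

## II. Results

### A. Memory function from noisy dynamics

We fix $k$ and write $\Phi(t)=S^{-1/2}F(k,t)S^{-1/2}$, a $d\times d$ matrix for $d$ species. The normalized self function of one species is the case $d=1$. We use $\|\cdot\|$ for the operator norm, $\preceq$ for the order of Hermitian matrices, $*$ for convolution in time, and $\Delta X=X_1-X_2$.

For overdamped dynamics with detailed balance, the spectral theorem gives

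$$\Phi(t)=\int_{[0,\infty)}e^{-\lambda t}\,d\mu(\lambda),\qquad \mu\succeq0,\qquad \int d\mu=I. \tag{1}$$

We call $\Phi$ *admissible* if, in addition, $\Omega^2=\int\lambda\,d\mu$ is finite and positive definite. Nonergodic states are included. With $\Gamma=\Omega^{-2}$ and $m=\Gamma M$, the memory equation $\dot\Phi+\Omega^2\Phi+M*\dot\Phi=0$ becomes

$$\Gamma\dot\Phi+\Phi+m*\dot\Phi=0 . \tag{2}$$

Admissible correlators correspond exactly to $\Gamma\succ0$ and locally integrable, *completely monotone* kernels, $m(t)=\int e^{-\lambda t}d\nu(\lambda)$ with $\nu\succeq0$. This structure is well known [9,10] and is recalled in Sec. IV A. It allows $m$ to diverge at $t=0$, as it does for hard spheres.

For a precision $0<\varepsilon<1$ we define

$$L=\max\{6,\ln(1/\varepsilon)\},\qquad \kappa(h)=\operatorname{tr}\,[I-\Phi(h)]^{-1},$$

$$a(h)=\operatorname{tr}\Big[I+\frac{\Gamma}{h}+\frac1h\int_0^h m(u)\,du\Big].$$

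Both $\kappa$ and $a$ are nonincreasing, and $\kappa$ can be read off the measured curve.

**Theorem 1 (stability).** *Let $\Phi_1,\Phi_2$ be admissible, with $\|\Delta\Phi\|\le\varepsilon$ on $[0,2t]$. Then, with $h=t/L$,*

$$\|m_1(t)-m_2(t)\|\le 11.3\,\varepsilon\,a_1(h)a_2(h)\le 36\,\varepsilon\,\kappa_1(h)\kappa_2(h). \tag{3}$$

No derivative of the data enters, and $\Gamma_1$ need not equal $\Gamma_2$. Suppose that two scalar correlators have fallen to a level $f<1$ by a microscopic time $t_0$. Then

$$|m_1(t)-m_2(t)|\le\frac{36\,\varepsilon}{(1-f)^2}$$

from $t=Lt_0$ up to half the observation window. Errors therefore do not accumulate along the plateau, however many decades it lasts.

The amplification is also bounded by a static average. For $d=1$ and $t\ge L\Gamma$ we have $a(t/L)\le2+m(0)=1+\Gamma^2\ddot\Phi(0)$.

Theorem 1 justifies fits like those of Ref. [3]. A sum of stretched exponentials with positive amplitudes and exponents at most 1 is completely monotone. If it reproduces an admissible $\Phi$ within $\varepsilon$, it agrees with the true memory function within the bound (3).

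**Optimality:** The bound cannot be improved near any state point, apart from its constant.

**Theorem 2.** *Let $d=1$, let $\Phi$ be admissible with kernel $m$, and take $t>0$ and $0<\varepsilon<1$. Put $\kappa=\kappa(t/L)$. There are admissible $\Phi_1,\Phi_2$, with the same $\Gamma$ as $\Phi$ and with $m\le m_j\le m+\sqrt\varepsilon\,\kappa^2$ at all times, such that*

$$|\Delta\Phi|\le\varepsilon\ \text{ on }[0,2t],\qquad |\Delta m(t)|\ge\frac{\varepsilon\kappa^2}{6144}. \tag{4}$$

*If $\varepsilon\le e^{-24}$, then $|\Delta\Phi|\le\varepsilon$ at all times. If $\kappa\le\varepsilon^{-1/2}$, then $\kappa_j(t/L)\le7\kappa/3$, so that (3) and (4) differ by a universal factor.*

Concavity of $1-\Phi$ gives $\kappa(t/L)\le L\kappa(t)$, so both kernels converge uniformly to $m$ as $\varepsilon\to0$. Data of precision $\varepsilon$ cannot distinguish them. Hence no method can guarantee an error below half the separation in (4) for both.

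At fixed $t$ and $\varepsilon\to0$ we have $\kappa(t/L)\sim\Gamma L/t$. The optimal error is then of order $\varepsilon\ln^2(1/\varepsilon)\,\Gamma^2/t^2$.

**Inertial dynamics:** Newtonian correlators do not satisfy (1). The stability bound survives if the slow part of the memory is completely monotone.

**Theorem 3.** *For $j=1,2$, let $\Phi_j$ be a bounded solution of*

$$J_j\ddot\Phi_j+\Gamma_j\dot\Phi_j+\Phi_j+m_j*\dot\Phi_j=0,\qquad \Phi_j(0)=I,\quad J_j\dot\Phi_j(0)=0,$$

*with $\Gamma_j\succeq0$ and $m_j=m_j^{\rm s}+m_j^{\rm f}$. Let $m_j^{\rm s}$ be locally integrable and completely monotone. Let $m_j^{\rm f}$ be integrable, of any sign, with $\|m_j^{\rm f}(u)\|\le\varepsilon$ for $u\ge t/6$. If $\|\Delta\Phi\|\le\varepsilon$ on $[0,2t]$, then*

$$\|\Delta m(t)\|\le26\,\varepsilon\,a_1^*a_2^*,\qquad a_j^*=a_j(h)+\frac1h\int_0^\infty\|m_j^{\rm f}\|\,du+\frac{2\|J_j\|}{h^2},$$

*where $h=t/L$ and $a_j$ is computed from $\Gamma_j$ and $m_j^{\rm s}$.*

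### B. Convex strategy for the memory function

Suppose that Hermitian data $\Phi_i^{\rm obs}$ approximate an admissible $\Phi$ within $\varepsilon$ at times $t_1<\dots<t_n=t_{\max}$. Let $\Lambda\ge\|\Omega^2\|$, and choose rates $0<\lambda_1<\dots<\lambda_K$. We require

$$t_1\le\frac\varepsilon\Lambda,\qquad \lambda_1\le\frac{\varepsilon}{t_{\max}},\qquad \lambda_K\ge\frac\Lambda\varepsilon,\qquad \frac{t_{i+1}}{t_i},\ \frac{\lambda_{l+1}}{\lambda_l}\le1+3\sqrt\varepsilon .$$

Each grid needs only $O(\varepsilon^{-1/2}\ln(\Lambda t_{\max}/\varepsilon))$ points. The reconstruction has two steps.

(i) We fit $\tilde\Phi(t)=\sum_lW_le^{-\lambda_lt}$ by solving

$$\min_{W_l\succeq0,\ \sum_lW_l=I}\ \max_i\|\tilde\Phi(t_i)-\Phi_i^{\rm obs}\|. \tag{5}$$

This is a linear program for $d=1$ and a semidefinite program otherwise.

(ii) We stack the matrices $W_l^{1/2}$ into a $Kd\times d$ isometry $V$ and complete it to a unitary matrix $(V,U)$. With $\Theta=\operatorname{diag}(\lambda_l^{-1}I)$, $B=U^\dagger\Theta U$ and $C=B^{-1}U^\dagger\Theta V$, we set

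$$\tilde m(t)=C^\dagger\exp(-tB^{-1})\,C. \tag{6}$$

**Theorem 4.** *For any minimizer of (5), $\tilde m$ is the exact kernel of $\tilde\Phi$, and $\|\tilde\Phi-\Phi\|\le5\varepsilon$ on $[0,t_{\max}]$. If $\varepsilon<1/5$, then for all $0<t\le t_{\max}/2$,*

$$\|\tilde m(t)-m(t)\|\le180\,\varepsilon\,\kappa\tilde\kappa\le\frac{180\,\varepsilon\,\tilde\kappa^2}{1-5\varepsilon\tilde\kappa}. \tag{7}$$

*Here $\kappa$ and $\tilde\kappa$ are evaluated at $t/L$, and the last inequality assumes $5\varepsilon\tilde\kappa<1$.*

The last expression is an error bar computed from the fit alone. For $d=1$ its order is optimal by Theorem 2.

Positive spectral fitting [11] and the exact inversion of exponential sums [8] are established tools. Convex programs have also been used to bound linear functionals of a spectrum [12]. Our contribution is the guarantee (7) for the memory function, which depends nonlinearly on the spectrum.

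### C. Number of stretched exponentials

For $d=1$ and equal $\Gamma$, the opposite direction is stable too:

$$\sup_{[0,t]}|\Delta\Phi|\le\sup_{(0,t]}|\Delta m|. \tag{8}$$

This is an elementary estimate of a known type [13].

We now set $\Gamma=1$ and consider the class $\mathcal K_D$ of kernels whose spectrum $\nu$ lies in $[e^{-D},1]$ and has mass at most 1. The scalar form of the ansatz of Ref. [3] is

$$m_N(t)=w_0+\sum_{i=1}^Nw_i\,e^{-(t/\tau_i)^{b_i}}. \tag{9}$$

We allow all $\tau_i,b_i>0$, including compressed exponentials, and amplitudes of either sign with $|w_i|\le1/\varepsilon$. Let $N(\varepsilon,D)$ be the least $N$ such that the dynamics generated by every $m\in\mathcal K_D$ is reproduced within $\varepsilon$, at all times, by some kernel (9).

**Theorem 5.** *There are universal $c,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $1\le D\le\varepsilon^{-1/4}$,*

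$$c\,D\ln(1/\varepsilon)\le N(\varepsilon,D)\le\lceil D\rceil\,\lceil\log_5(4/\varepsilon)\rceil . \tag{10}$$

*The upper bound is reached with $b_i=1$ and $w_i\ge0$.*

The upper bound combines (8) with the known Gaussian-quadrature construction [14]. Lower bounds of this form are known for ordinary exponential sums, for example for quantum baths [15]. The new statement is that free stretching exponents do not lower the order. The proof is a metric-entropy argument in the spirit of Ref. [16].

## III. Discussion

Extracting a long-lived memory function is usually regarded as being as ill posed as Laplace inversion [4]. Theorems 1 and 2 show that, with a positive spectrum, noise is amplified only by a factor of order $[1-\Phi(t/L)]^{-2}$. This factor depends on the height of the plateau and not on its duration.

These results also sharpen the conclusion of Ref. [3]. An accurate positive fit with two stretched exponentials does recover the true memory function. However, no fixed number of terms is sufficient for all admissible dynamics. Moreover, the bound fixes $m(t)$ and not its decomposition, so a good two-term fit does not by itself establish two physical relaxation channels.

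We have not trained a better static predictor. Still, the data in Theorem 4 may come from one. Any model that predicts $\Phi$ from $S(k)$ within $\varepsilon$ then predicts the memory function within (7).

Three limitations remain:

- The simulations of Ref. [3] are Newtonian. They are covered only by Theorem 3, whose hypothesis on the slow memory we have not derived from microscopic dynamics.
- The constants are conservative. For $\tilde\kappa=3$ the error bar (7) is about $1.6\times10^3\varepsilon$, so it is informative only for precise data.
- Theorem 5 is an asymptotic worst-case statement over admissible correlators. It does not contradict two-term fits of particular mixtures at finite precision.

## IV. Methods

### A. Memory equation

Hats denote Laplace transforms, and functions of time are extended by zero to $t<0$. Put $P(s)=I-s\hat\Phi(s)$. Equation (2) is equivalent to

$$P(s)^{-1}=I+s\Gamma+s\hat m(s). \tag{11}$$

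We use the following representation theorem (Ref. [10], Theorem 6.2). Let $w$ be analytic off $(-\infty,0]$, nonnegative on $(0,\infty)$, and satisfy $\operatorname{Im}w\ge0$ for $\operatorname{Im}s>0$. Then, uniquely,

$$w(s)=\gamma s+\int_{[0,\infty)}\frac{s}{s+\lambda}\,d\nu(\lambda),\qquad\gamma\ge0,\quad\nu\ge0,\quad\int\frac{d\nu}{1+\lambda}<\infty.$$

Polarization extends this to matrices.

For admissible $\Phi$ we have $P=\int\lambda(s+\lambda)^{-1}d\mu$. Thus $0\prec P\preceq I$ for $s>0$, and $\operatorname{Im}P\prec0$ for $\operatorname{Im}s>0$. The theorem applies to $P^{-1}-I$ and gives (11) with $m$ completely monotone. The linear coefficient is $\Gamma$ because $sP\to\Omega^2$ as $s\to\infty$.

Conversely, define $P$ by (11) from $\Gamma\succ0$ and such an $m$. The theorem applies to $I-P$, which tends to $I$ as $s\to\infty$. This gives (1), with $\Omega^2=\Gamma^{-1}$.

Subtracting (11) for two systems gives the identity

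$$\Delta\Gamma+\Delta\hat m=P_1^{-1}\,\Delta\hat\Phi\,P_2^{-1}. \tag{12}$$

For $d=1$ and $\Delta\Gamma=0$ it becomes

$$\Delta\Phi=p_1*p_2*\Delta m,\qquad p_j=-\dot\Phi_j. \tag{13}$$

Since $p_j\ge0$ and $\int p_j\le1$, this proves (8).

We also need

$$\frac{x}{1+x}\le1-e^{-x}\le\frac43\,\frac{x}{1+x}\qquad(x\ge0).$$

The left inequality is $e^x\ge1+x$. The right one is $(1+x)e^{-x}\ge1-x/3$. On $[0,1]$ this follows from concavity and the endpoint values. On $[1,\infty)$ it follows from convexity, since the tangent at $x=2$ satisfies $e^{-2}(7-2x)\ge1-x/3$ there.

Setting $x=\lambda h$ and integrating against $\mu$ gives

$$P(1/h)\preceq I-\Phi(h)\preceq\tfrac43P(1/h). \tag{14}$$

Dividing by $x$ and integrating against $\nu$ gives $a(h)\le\frac43\operatorname{tr}P(1/h)^{-1}$. Inversion reverses the matrix order, so

$$1\le a(h)\le\tfrac{16}{9}\kappa(h). \tag{15}$$

### B. Stability bounds

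We first bound a moving average of $\Delta m$ and then undo the averaging. Let $\mathcal A f(u)=h^{-1}\int_{-h/2}^{h/2}f(u+v)\,dv$, with $h=t/L$.

**Lemma.** *Let $m_1,m_2$ be completely monotone, let $r\in\{2,4\}$, and put $g=\mathcal A^r\Delta m$. Suppose that $\|g\|\le\eta$ on $[t/2,3t/2]$ and that $\operatorname{tr}[m_1(h)+m_2(h)]\le\eta e^L$. Then $\|\Delta m(t)\|\le2\eta/(\sin1)^r$.*

*Proof.* Each $m_j$ is analytic for $\operatorname{Re}z>0$, with $\|m_j(z)\|\le\operatorname{tr}m_j(\operatorname{Re}z)$. Since $L\ge6$, we have $t/2-rh/2\ge h$. Hence $g$ is analytic and $\|g\|\le\eta e^L$ for $\operatorname{Re}z\ge t/2$.

We use the two-constants theorem [17]. If a bounded analytic function has modulus at most $\eta$ on part of the boundary of a domain and at most $\eta e^L$ on the rest, then its modulus at $z$ is at most $\eta e^{L\omega(z)}$. Here $\omega$ is the harmonic measure of the rest.

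Take the half-strip $|\operatorname{Re}z-t|<t/2$, $\operatorname{Im}z>0$. The map $\sin[\pi(z-t)/t]$ sends it to the upper half-plane and its base to $[-1,1]$. The vertical sides therefore have harmonic measure

$$\omega(t+iy)=\frac2\pi\arctan\sinh\frac{\pi y}{t}\le\frac{2y}{t}.$$

We apply the theorem to $v^\dagger g(z)v'$ for all unit vectors $v,v'$, and likewise in the lower half-strip. This gives

$$\|g(t+iy)\|\le\eta\,e^{2|y|/h}\qquad(y\in\mathbb R). \tag{16}$$

Averaging along the real axis can be undone by averaging along the imaginary axis. This classical device underlies the $\operatorname{sech}^2$ integral for the Bernoulli polynomials. Let $Y$ be a sum of $r$ independent variables with logistic density $(\pi/2h)\operatorname{sech}^2(\pi y/h)$. Then

$$\mathbb E\,e^{-i\lambda Y}=\Big[\frac{\lambda h/2}{\sinh(\lambda h/2)}\Big]^r,\qquad \mathbb E\,e^{\pm2Y/h}=(\sin1)^{-r}.$$

On the other hand,

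$$g(z)=\int e^{-\lambda z}\Big[\frac{\sinh(\lambda h/2)}{\lambda h/2}\Big]^rd(\nu_1-\nu_2),$$

and this integral converges absolutely for $\operatorname{Re}z=t$. Fubini's theorem gives $\Delta m(t)=\mathbb E\,g(t+iY)$. The claim follows from (16) and $e^{|x|}\le e^x+e^{-x}$. ∎

**Proof of Theorem 1.** Let $\chi=h^{-1}\mathbf 1_{[0,h]}$. By (11), $\hat\chi P_j^{-1}$ is the transform of the matrix measure

$$R_j=\frac1h\Big\{\Gamma_j(\delta_0-\delta_h)+\big[I\,\mathbf 1_{[0,h]}(u)+m_j(u)-m_j(u-h)\big]du\Big\}.$$

For $u>h$ the matrix $m_j(u-h)-m_j(u)$ is positive semidefinite, so its norm is at most its trace. The integral of that trace over $u>h$ telescopes and is at most $\int_0^h\operatorname{tr}m_j$. The total variation of $R_j$ is therefore at most $2a_j(h)$. This step removes all dependence on the relaxation time.

Multiplying (12) by $\hat\chi^2$ gives

$$\chi*\chi*(\Delta\Gamma\,\delta_0+\Delta m)=R_1*\Delta\Phi*R_2.$$

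We evaluate this at time $u+h$, with $u\in[t/2,3t/2]$, so that $2h<u+h\le2t$. The $\Delta\Gamma$ term vanishes there, and the left side equals $\mathcal A^2\Delta m(u)$. Hence

$$\|\mathcal A^2\Delta m(u)\|\le\eta:=4\varepsilon a_1a_2.$$

Moreover, $\operatorname{tr}[m_1(h)+m_2(h)]\le a_1+a_2\le\eta e^L$. The Lemma gives the first inequality in (3), because $8/\sin^21<11.3$. The second follows from (15), because $11.3\,(16/9)^2<36$. ∎

**Proof of Theorem 3.** The right side of (11) gains the term $s^2J_j$, and the left side of (12) gains $s\Delta J$. The function $\hat\chi^2P_j^{-1}$ is the transform of a measure with total variation at most

$$2a_j+\frac2h\int_0^\infty\|m_j^{\rm f}\|\,du+\frac{4\|J_j\|}{h^2}=2a_j^*.$$

We multiply the modified identity (12) by $\hat\chi^4$ and evaluate at $u+2h$, with $u\in[t/2,3t/2]$. Since $4h<u+2h\le2t$, the $\Delta J$ and $\Delta\Gamma$ terms vanish. Thus $\|\mathcal A^4\Delta m(u)\|\le4\varepsilon a_1^*a_2^*$.

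This average involves only times of at least $t/6$, where $\|\Delta m^{\rm f}\|\le2\varepsilon$. The Lemma therefore applies to the slow parts with $r=4$ and $\eta=6\varepsilon a_1^*a_2^*$. It gives $\|\Delta m^{\rm s}(t)\|\le24\varepsilon a_1^*a_2^*$. The fast parts add at most $2\varepsilon$. ∎

### C. Optimality

**Proof of Theorem 2.** For any completely monotone $m_j\ge m$, Eq. (11) gives $P_j\le P$ on $s>0$. By (14) and the concavity of $1-\Phi$,

$$1-\Phi_j(xh)\le\tfrac43[1-\Phi(xh)]\le\frac{4x}{3\kappa}\qquad(x\ge1). \tag{17}$$

Suppose first that $L<24$. Take $m_1=m+\varepsilon\kappa^2/4096$ and $m_2=m$. Equation (17) with $x=48$ gives $\int_0^{2t}p_j\le64/\kappa$, and (13) then gives (4).

Now let $L\ge24$. Let $n$ be the largest multiple of 6 not exceeding $L/4$, so that $n\ge L/8$. Put $\gamma=(\ln2)/t$ and $\ell=1/(\gamma n)\le12h$. With $T_n$ the Chebyshev polynomial, define

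$$q(u)=\tfrac12[T_n(y)-T_n(0)],\qquad y=1-e^{-\gamma u}.$$

Since $n$ is even, $q(0)=\dot q(0)=0$. Chebyshev's differential equation gives

$$\dot q=\frac\gamma2(1-y)T_n',\qquad \ddot q=-\frac{\gamma^2}{2}\,\frac{1-y}{1+y}\,(T_n'+n^2T_n).$$

From $|T_n|\le1$ and $|T_n'|\le n/\sqrt{1-y^2}$ we get $|q|\le1$, $|\dot q|\le1/\ell$ and $|\ddot q|\le1/\ell^2$. At $u=t$ we have $y=1/2$, $T_n=1$ and $T_n'=0$, so $|\ddot q(t)|=1/(6\ell^2)$.

Set $\eta=\varepsilon\kappa^2/1024$ and $\Delta m=\eta\ell^2\ddot q$. Then $|\Delta m(t)|=\varepsilon\kappa^2/6144$.

The coefficients of $T_n(1-v)$ in powers of $v$ alternate in sign, because all its roots are positive. Their moduli thus sum to $T_n(2)\le e^{2n}\le\varepsilon^{-1/2}$. Consequently,

$$\Delta m(u)=\sum_{l=1}^nc_le^{-l\gamma u},\qquad\sum_l|c_l|\le\eta\,\varepsilon^{-1/2}\le\sqrt\varepsilon\,\kappa^2.$$

We obtain $m_1$ by adding the positive terms to $m$, and $m_2$ by adding the negative terms with their signs reversed. Both kernels are completely monotone and lie in the stated range.

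To bound $\Delta\Phi$, split $p_j=\alpha_j+\beta_j$ with $\beta_j=\min\{p_j,p_j(\ell)\}$. Since $p_j$ decreases,

$$\|\alpha_j\|_1=1-\Phi_j(\ell)-\ell p_j(\ell)\ge0.$$

The measure $\dot\beta_j$, including its jump at 0, has total variation at most $2p_j(\ell)$. In (13) we move one derivative from $q$ onto each factor $\beta_j$. No boundary terms arise, because $q(0)=\dot q(0)=0$. At all times,

$$|\Delta\Phi|\le\eta\prod_{j=1,2}\big[\|\alpha_j\|_1+2\ell p_j(\ell)\big]\le4\eta\prod_{j=1,2}[1-\Phi_j(\ell)]\le4\eta\Big(\frac{16}{\kappa}\Big)^2=\varepsilon.$$

The last inequality is (17) with $x=12$.

In both cases, (11) and (14) give $\kappa_j(h)\le P_j(1/h)^{-1}\le\frac43\kappa+\sqrt\varepsilon\kappa^2$. This proves the final claim. ∎

### D. Convex strategy

**Proof of Theorem 4.** We first construct a feasible point of (5). For $\lambda\in[\lambda_l,\lambda_{l+1}]$, replace $e^{-\lambda t}$ by its linear interpolant in $\lambda$. The error is at most

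$$\tfrac18(\lambda_{l+1}-\lambda_l)^2t^2e^{-\lambda_lt}\le\frac{9\varepsilon}{8}\cdot\frac4{e^2}<\varepsilon.$$

Replace rates below $\lambda_1$ by $\lambda_1$, at a cost of at most $\lambda_1t_{\max}\le\varepsilon$. Replace rates above $\lambda_K$ by $\lambda_K$, at a cost of at most $1\le\lambda/\lambda_K$. Integration against $\mu$ produces feasible weights whose error is at most $\varepsilon+\Lambda/\lambda_K\le2\varepsilon$.

The optimum of (5) is thus at most $3\varepsilon$, and $\|\tilde\Phi-\Phi\|\le4\varepsilon$ at the sampled times. The second derivatives of $\Phi$ and $\tilde\Phi$ both lie between $0$ and $4I/(e^2t^2)$, so interpolation between samples adds less than $\varepsilon$. On $[0,t_1]$, monotonicity gives $0\preceq I-\Phi\preceq\varepsilon I$ and $0\preceq I-\tilde\Phi\preceq5\varepsilon I$. This proves the uniform bound $5\varepsilon$.

Next, $\tilde P=V^\dagger(I+s\Theta)^{-1}V$. The Schur complement formula gives

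$$\tilde P^{-1}=I+sV^\dagger\Theta V-s^2C^\dagger B^2(I+sB)^{-1}C=I+s(V^\dagger\Theta V-C^\dagger BC)+sC^\dagger(s+B^{-1})^{-1}C.$$

Comparison with (11) identifies the kernel (6).

Theorem 1, applied with precision $5\varepsilon$, and the monotonicity of $\kappa$ give the first inequality in (7). The second follows from $I-\Phi\succeq(1-5\varepsilon\tilde\kappa)(I-\tilde\Phi)$ at time $t/L$. ∎

### E. Counting modes

**Proof of Theorem 5, upper bound.** Partition the spectrum into $\lceil D\rceil$ pieces, each contained in an interval $[\lambda_*,e\lambda_*]$. On each piece, replace $\nu$ by its $p$-point Gaussian quadrature, which has positive weights. A piece supported on at most $p$ points is kept unchanged.

Per unit mass, the Gaussian remainder formula and comparison with the monic Chebyshev polynomial bound the error by

$$\frac{t^{2p}e^{-\lambda_*t}}{(2p)!}\cdot4\Big[\frac{(e-1)\lambda_*}{4}\Big]^{2p}\le4\cdot5^{-p}.$$

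Take $p=\lceil\log_5(4/\varepsilon)\rceil$ and apply (8).

**Lower bound.** We compare the volume occupied by $\mathcal K_D$ with the volume that (9) can cover. Throughout, $\varepsilon$ is below a universal threshold. Put $\sigma=2\pi^2/L$, $n=\lceil D/\sigma\rceil\le\varepsilon^{-1/3}$, and $s_j=e^{-(j-1)\sigma}$ for $1\le j\le n$. We may assume $N\le n$, since otherwise the claim holds. Associate with each kernel the vector $x\in\mathbb R^n$ with components $x_j=s_j\hat m(s_j)$.

(i) *Volume.* The kernels $\sum_i\alpha_ie^{-s_it}$ with $0\le\alpha_i\le1/n$ belong to $\mathcal K_D$. By Cauchy's determinant formula, their vectors fill a set of volume

$$n^{-n}\det\Big[\frac{s_j}{s_i+s_j}\Big]=(2n)^{-n}\prod_{i<j}\tanh^2\frac{(j-i)\sigma}2\ge\Big(\frac{\varepsilon^{1/4}}{2n}\Big)^n. \tag{18}$$

Here we used

$$\sum_{l\ge1}\ln\coth\frac{l\sigma}{2}\le\frac1\sigma\int_0^\infty\ln\coth\frac v2\,dv=\frac{\pi^2}{4\sigma}.$$

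(ii) *Accuracy.* Suppose that $m_N$ reproduces the dynamics of such a kernel within $\varepsilon$. Then $|P-P_N|\le\varepsilon$ on $s>0$. Equation (11) also holds for $m_N$, because the time-integrated memory equation involves only bounded functions. Since $P(s_j)\ge1/3$ and $P_N(s_j)\ge1/4$, the two vectors differ by at most $12\varepsilon$ in each component.

(iii) *Covering.* Let $X_1,X_2$ be the logarithms of two independent unit exponential variables. Put $\theta=b/(1+b)$ and $\xi=\theta\ln\tau$. Then

$$s\int_0^\infty e^{-st-(t/\tau)^b}dt=\Pr(Z<\xi),\qquad Z=\theta(X_1-\ln s)-(1-\theta)X_2.$$

Each $X_i$ has density at most $1/e$ and satisfies $\mathbb E|X_i|\le2$. One of $\theta$ and $1-\theta$ is at least $1/2$, so $Z$ has density at most 1. For $s=s_j$ we have $|Z|\le G$, where $G=|X_1|+|X_2|+D+1$ and $\mathbb EG\le6D$.

By Markov's inequality, clipping $\xi$ to $|\xi|\le24D/\varepsilon^3$ changes the probability by at most $\varepsilon^3/4$. Next, round $\theta$ and $\xi$ to a grid of step $\zeta=\varepsilon^6/(96D)$. This moves $Z-\xi$ by at most $\zeta G$, so it changes the probability by at most

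$$\Pr(|Z-\xi|\le\varepsilon^3/4)+\Pr(\zeta G>\varepsilon^3/4)\le3\varepsilon^3/4.$$

Finally, round the amplitudes to a grid of step $\varepsilon^2$. In total, each $x_j$ changes by at most $(2N+1)\varepsilon^2\le\varepsilon$. Each term of (9) has $O(D^3\varepsilon^{-18})\le\varepsilon^{-19}$ possible rounded parameter values.

The set in (i) is therefore covered by $\varepsilon^{-19(N+1)}$ cubes of side $26\varepsilon$. Comparison with (18) gives

$$\varepsilon^{-19(N+1)}\ge\Big(\frac{\varepsilon^{-3/4}}{52n}\Big)^n\ge\varepsilon^{-n/3}.$$

Hence $N+1\ge n/57\ge DL/(114\pi^2)$, which proves (10) for small $\varepsilon$. ∎

## V. Data and code availability

This work is analytical. No data were generated and no code was run.
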